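# Exact nonlinear analysis of the bifurcation cascade in the homogeneous quartic oscillator potential

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate exactly the leading nonlinear term of the motion around the straight-line orbit of the homogeneous quartic oscillator, and prove that its sign is fixed on each side of the integrable couplings $\alpha=1$ and $3$. This gives the direction of every other bifurcation of the orbit and its repetitions, and the exact set of couplings for which the orbit is nonlinearly stable. The period coefficients $\tau_4(n)$ of all pitchfork bifurcations follow from a $2\times2$ recursion and satisfy $\alpha_n^2\tau_4(n)\to-3\pi/32$. This proves the $\alpha^{-1/4}$ decay of the uniform semiclassical amplitude, previously obtained from a fit. We show that the rescaled Poincaré map approaches an explicit map as $\alpha\to\infty$, which proves an empirical scaling law. Finally, we continue the bifurcated orbits to arbitrarily large $\alpha$ and obtain from them periodic orbits of the $x^2y^2$ potential.

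## 1 Introduction

The potential
$$V(x,y)=\tfrac14(x^4+y^4)+\tfrac{\alpha}{2}x^2y^2,\qquad \alpha>-1,\tag{1}$$
is a standard model for the transition from regular to chaotic motion. It is integrable for $\alpha=0$, 1 and 3. By homogeneity we may fix the energy at $E=1/4$. We use Jacobi functions with modulus $\kappa^2=1/2$ and quarter period $K$, and write $c=\mathrm{cn}\,z$ and $s=\mathrm{sn}\,z\,\mathrm{dn}\,z$, so that
$$c'=-s,\qquad s'=c^3,\qquad 2s^2=1-c^4.\tag{2}$$
The straight-line orbit A is $x=0$, $y=c(t)$. Its period is $T_A=4K$ and its action is $S_A=4K/3$. Small transverse oscillations obey the Hill equation
$$\xi''+\alpha c^2\xi=0.\tag{3}$$
Yoshida [1] found the trace of its stability matrix:
$$\mathrm{tr}\,\mathrm M_A=2-4\sin\pi\nu,\qquad \alpha=\tfrac12\nu(\nu+1).\tag{4}$$
Period-one bifurcations therefore occur at $\alpha_n=n(n+1)/2$. Brack, Mehta and Tanaka [2] identified the periodic solutions of (3) at these points as Lamé polynomials $\mathrm E_n$. They have definite parity about both $z=0$ and $z=K$, and $\lfloor(n+1)/2\rfloor$ zeros per half period.

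Brack, Fedotkin, Magner and Mehta [3] expanded the new orbits in powers of $|\alpha-\alpha_n|^{1/2}$. They wrote the periods as
$$T=T_A\left[1+\tau_4\,(\alpha-\alpha_n)^2+\dots\right]\tag{5}$$
and computed $\tau_4$ for the eight cases $n=0,3,5,\dots,15$. The choice of expansion parameter and the convergence were supported numerically. A fit to their values indicated that the uniform semiclassical amplitude decays like $\alpha^{-1/4}$. Earlier, Lakshminarayan, Santhanam and Sheorey [4] had found numerically that the Poincaré sections near A repeat along the cascade when $x$ and $p_x$ are rescaled by $\alpha^{5/8}$ and $\alpha^{3/8}$.

Jänich [5] and Brack and Tanaka [6] later gave general criteria for the bifurcations of straight-line librations. These involve integrals that must be evaluated separately at each bifurcation. Analytical results for the cascades of Hénon-Heiles potentials were given in [7]. Pecelli and Thomas [8] studied elliptic stability in another system governed by a Lamé equation. To our knowledge, the nonlinear coefficients of (1) have not been determined along the whole cascade, and the two scaling laws have not been proved.

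Our aim is to treat all bifurcations at once. In section 2 we reduce the leading nonlinearity to one quantity $D$ and prove its sign. Section 3 gives the bifurcated orbits and their coefficients $\tau_4$. In section 4 we decide the nonlinear stability of A for every $\alpha$. Section 5 contains the limit $\alpha\to\infty$, and section 6 the continuation of the orbits far from their bifurcation points.

## 2 Reduction to the transverse motion

### 2.1 The reduced Hamiltonian

We introduce action-angle variables for the $y$ motion by
$$y=\rho\,c(z),\qquad p_y=-\rho^2s(z),\qquad J=\rho^3/3 .$$
By (2), $dy\wedge dp_y=dz\wedge dJ$. With $p=p_x$ and $U=\alpha c^2x^2$, the energy condition reads $\rho^4+2U\rho^2+2p^2+x^4=1$. Near A the angle $z$ increases monotonically and can serve as time. The pair $(x,p)$ then moves under the Hamiltonian $h=\frac13-J$, that is,
$$h=\tfrac13\Big[1-\big(\sqrt{1+U^2-2p^2-x^4}-U\big)^{3/2}\Big]=h_2+h_4+\dots,\tag{6}$$
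$$h_2=\tfrac12(p^2+U),\qquad h_4=\tfrac14x^4-\tfrac18\,(3U^2+2Up^2-p^4).\tag{7}$$
The function $h$ is even in each of $x$, $p$ and $z$, and has period $2K$ in $z$.

An orbit that closes after $z$ has advanced by $4kK$ has the action $S=kS_A+\oint(p\,dx-h\,dz)$. The virial theorem gives $S=4ET/3$. Denoting the mean over $z$ by $\langle\cdot\rangle$, we thus have exactly
$$T=kT_A\big[1+3\langle p\,x'-h\rangle\big].\tag{8}$$

### 2.2 Moments of the linear solutions

Let $\xi\not\equiv0$ be a bounded solution of (3), and put $p=\xi'$. Such a solution is periodic or quasi-periodic, so the following means exist:
$$N=\langle c^2\xi^2\rangle,\qquad I_j=\langle c^j\xi^4\rangle,\qquad D=-4\langle h_4(\xi,p,z)\rangle .$$
Here $N>0$ and $I_0\ge I_4\ge I_8>0$. We also need
$$R_j=\langle c^js\,\xi^3p\rangle,\quad Q_j=\langle c^j\xi^2p^2\rangle,\quad P_j=\langle c^jp^4\rangle,\quad \Omega=\langle c^3s\,\xi p^3\rangle .$$

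As in the derivation of hypervirial relations, we use the fact that the derivative of a bounded function has mean zero. Together with (2) and (3), this gives eight identities.

| function differentiated | identity |
|---|---|
| $cs\,\xi^4$ | $8R_1=I_0-3I_4$ |
| $c^5s\,\xi^4$ | $8R_5=5I_4-7I_8$ |
| $c^2\xi^3p$ | $3Q_2=\alpha I_4+2R_1$ |
| $c^6\xi^3p$ | $3Q_6=\alpha I_8+6R_5$ |
| $\xi p^3$ | $P_0=3\alpha Q_2$ |
| $c^4\xi p^3$ | $P_4=3\alpha Q_6+4\Omega$ |
| $c^3s\,\xi^2p^2$ | $4\Omega=4\alpha R_5+3Q_2-5Q_6$ |
| $cs\,p^4$ | $3P_4-P_0=8\alpha\Omega$ |

The first four yield
$$12Q_2=I_0+(4\alpha-3)I_4,\qquad 12Q_6=15I_4+(4\alpha-21)I_8.\tag{9}$$
From (7) and the fifth identity, $D=\frac12(3\alpha^2I_4-\alpha Q_2)-I_0$. Hence
$$\boxed{\,24D=\alpha(32\alpha+3)\,I_4-(\alpha+24)\,I_0\,}\tag{10}$$
Eliminating $P_0$, $P_4$ and $\Omega$ from the last four identities gives
$$4\alpha(3-2\alpha)R_5+9(1-\alpha)Q_2+(19\alpha-15)Q_6=0 .$$
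With (9), this becomes
$$9(\alpha-1)I_0=5(\alpha-3)(32\alpha-21)I_8-6(16\alpha^2-73\alpha+42)I_4.\tag{11}$$

### 2.3 The sign of $D$

There are no bounded solutions for $\alpha<0$ or $1<\alpha<3$, where (4) exceeds 2. We now show that *every bounded solution $\xi\not\equiv0$ satisfies*
$$D<0\quad\text{if }0\le\alpha<1,\qquad\qquad D>0\quad\text{if }\alpha>3.\tag{12}$$

For $0\le\alpha<1$ we use
$$0\le6\langle\xi^2(cp+s\xi)^2\rangle=5I_0-(9-2\alpha)I_4 .$$
This gives $I_4\le\frac57I_0$, and then (10) gives $24D\le\frac87(\alpha-1)(20\alpha+21)I_0<0$.

For $\alpha>3$ we eliminate $I_0$ between (10) and (11):
$$216(\alpha-1)D=(\alpha-3)\big[\,3(128\alpha^2+919\alpha-672)I_4-5(32\alpha^2+747\alpha-504)I_8\big].$$
Since $I_8\le I_4$, the bracket is at least $(224\alpha^2-978\alpha+504)I_4$, which is positive for $\alpha\ge4$. For $3<\alpha\le4$ we use
$$0\le12\langle c^4\xi^2(cp+4s\xi)^2\rangle=171I_4-(201-4\alpha)I_8 ,$$
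which implies $I_8\le\frac{19}{20}I_4$. The bracket is then at least $\frac14(928\alpha^2-3165\alpha+1512)I_4$. This quadratic equals 369 at $\alpha=3$ and increases from there. The proof of (12) is complete.

## 3 Expansion around an arbitrary bifurcation point

### 3.1 The bifurcated orbits

Suppose that (3) has a nonzero solution of period $4kK$ at $\alpha=\alpha_*\neq1,3$, and put $\delta=\alpha-\alpha_*$. The orbits of this period in $z$ are the zeros of
$$F(w,\alpha)=(-p'-h_x,\ x'-h_p),\qquad w=(x,p).$$
The linearization of $F$ at $(0,\alpha_*)$ is formally self-adjoint and Fredholm. Its kernel consists of the pairs $(\xi,\xi')$ with $\xi$ a $4kK$-periodic solution of (3).

We apply the Lyapunov-Schmidt reduction [9]. Write a small solution as $w=\epsilon(\xi,\xi')+w_\perp$, with $\xi$ normalized and $w_\perp$ orthogonal to the kernel. The component of $F=0$ in the range determines $w_\perp=O(|\epsilon|^3+|\epsilon\delta|)$ analytically. The scalar product of $F=0$ with $(\xi,\xi')$, divided by $\epsilon$, is
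$$-N\delta+D\epsilon^2+O(\epsilon^4+\epsilon^2|\delta|+\delta^2)=0.\tag{13}$$
The normalized $\xi$ form a compact set, on which $D$ has the fixed sign (12). Hence *all orbits bifurcating at $\alpha_*$ from the $k$-th repetition of A, symmetric or not, lie at $\alpha<\alpha_*$ if $\alpha_*<1$, and at $\alpha>\alpha_*$ if $\alpha_*>3$.*

Now let $\xi$ be even or odd about $z=0$ or $z=K$. The map $F$ preserves the class of pairs in which $x$ has this parity and $p$ the opposite one. In that class the kernel is one-dimensional, so (13) is the only remaining equation. It is analytic and even in $\epsilon$. The implicit function theorem gives a locally unique branch, represented by convergent power series:
$$x=\epsilon\,\xi+O(\epsilon^3),\qquad \alpha=\alpha_*+\frac DN\,\epsilon^2+O(\epsilon^4).\tag{14}$$
Since $D\ne0$, the branch is also analytic in $|\alpha-\alpha_*|^{1/2}$, the expansion parameter chosen in [3].

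The mean in (8) is stationary on solutions. Its derivative along the branch is therefore
$$-\langle\partial_\alpha h\rangle=-\tfrac12N\epsilon^2+O(\epsilon^4)=-\frac{N^2}{2D}\,\delta+O(\delta^2).$$
Integration gives $T=kT_A[1+\tau_4\delta^2+O(\delta^3)]$, with
$$\boxed{\,\tau_4=-\frac{3N^2}{4D}=-\frac{18N^2}{\alpha_*(32\alpha_*+3)I_4-(\alpha_*+24)I_0}\,}\tag{15}$$
In particular, $\tau_4(n)<0$ for all $n\ge3$.

### 3.2 The coefficients for all $n$

The moments of the Lamé polynomials can be found without constructing the polynomials. Starting from $\mathrm E_0=1$ and $\mathrm E_1=c$, we put $f=\mathrm E_n$ and
$$g=\sqrt2\,\Big(sf-\frac{cf'}{n+1}\Big).$$
Using (2) and (3), we find
$$g'=\sqrt2\,(n+2)\Big(\frac{sf'}{n+1}+\frac{c^3f}{2}\Big),\qquad g''=-\alpha_{n+2}\,c^2g .$$
It follows that
$$f=\sqrt2\,\Big(sg+\frac{cg'}{n+2}\Big),\qquad c^2f^2+\frac{2f'^2}{(n+1)^2}=c^2g^2+\frac{2g'^2}{(n+2)^2}.\tag{16}$$
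So $g\not\equiv0$, and we take $\mathrm E_{n+2}=g$. This is a form of the usual ladder relation for Gegenbauer polynomials.

Let $(\xi,m)$ stand for either $(f,-n-1)$ or $(g,n+2)$. In both cases $\alpha=m(m+1)/2$, and the other function of the pair is $\sqrt2(s\xi+cp/m)$. By (16), the function $c^2\xi^2+2p^2/m^2$ is the same in both cases. The following three means can thus be computed from either side. Using $\langle p^2\rangle=\alpha N$ and section 2.2, we obtain
$$\langle c^2\xi^2+2p^2/m^2\rangle=\frac{2m+1}{m}\,N,$$
$$6\langle f^2g^2\rangle=\frac{12Q_2+24mR_1+6m^2(I_0-I_4)}{m^2},$$
$$6\langle(c^2\xi^2+2p^2/m^2)^2\rangle=6I_4+\frac{12(5m+3)}{m^3}\,Q_2 .$$
By (9), the last two expressions are the components of $\Lambda(m)(I_0,I_4)^{\mathsf T}$, where
$$\Lambda(m)=\frac1{m^3}\begin{pmatrix}m(6m^2+3m+1)&-m(m+1)(4m+3)\\ 5m+3&(m+1)(16m^2-9)\end{pmatrix}.$$
Its determinant $6(m+1)(4m+3)(4m-1)/m^3$ is nonzero for $m\geq2$. Equating the two sides gives
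$$\begin{pmatrix}I_0\\I_4\end{pmatrix}_{n+2}=\Lambda(n+2)^{-1}\Lambda(-n-1)\begin{pmatrix}I_0\\I_4\end{pmatrix}_{n},\qquad N_{n+2}=\frac{(2n+1)(n+2)}{(2n+5)(n+1)}\,N_n.\tag{17}$$
The starting values are $(I_0,I_4,N)=(1,\frac13,\frac{\pi}{2K^2})$ for $n=0$, and $(\frac13,\frac5{21},\frac13)$ for $n=1$.

Equations (15) and (17) give $\tau_4(n)$ for every $n\ne1,2$. It is rational for odd $n$, and a rational multiple of $\pi^2/K^4$ for even $n$. For $n=1,2$ one finds $D=0$, as expected at the integrable points. Table 1 lists the first values. Those for $n=0,3,5$ agree with [3].

| $n$ | $\alpha_n$ | $N$ | $D$ | $\tau_4(n)$ |
|---|---|---|---|---|
| 0 | 0 | $\pi/(2K^2)$ | $-1$ | $3\pi^2/(16K^4)$ |
| 3 | 6 | $3/14$ | $1215/308$ | $-11/1260$ |
| 4 | 10 | $4\pi/(27K^2)$ | $1088/297$ | $-11\pi^2/(2448K^4)$ |
| 5 | 15 | $15/88$ | $3402/209$ | $-475/354816$ |
| 6 | 21 | $8\pi/(65K^2)$ | $61440/4807$ | $-4807\pi^2/(5408000K^4)$ |

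*Table 1. Coefficients of the first nondegenerate pitchfork bifurcations.*

## 4 Nonlinear stability of the A orbit

We shall prove that *A is orbitally stable in the sense of Lyapunov if and only if*
$$\alpha\in[0,1)\ \cup\ \bigcup_{j\ge1}(\alpha_{2j},\alpha_{2j+1}]=[0,1)\cup(3,6]\cup(10,15]\cup(21,28]\cup\dots\tag{18}$$
All energy shells are scaled copies of each other, so it suffices to study the period map of (6). Where (4) exceeds 2, the orbit is hyperbolic and unstable.

For the other couplings we use two theorems on analytic area-preserving maps.

* Moser [10]: an elliptic fixed point with irrational rotation number is stable if its first Birkhoff coefficient is nonzero.
* Simó [11]: let a map other than the identity fix the origin with double eigenvalue 1, and write it as $\tilde q=q+G_{\tilde r}$, $r=\tilde r+G_q$ with $G=G(q,\tilde r)$. The origin is stable if and only if $G$ has a strict extremum there.

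We take as canonical variables $(q,r)$ the coefficients of $(x,p)$ in a basis of solutions of (3) with unit Wronskian. They move under the Hamiltonian $h-h_2$. The map over an interval is then the linear map, preceded by a map whose $G$ equals $\int h_4\,dz$ up to terms of order six.

### 4.1 The intervals $\alpha_{2j}<\alpha<\alpha_{2j+1}$

The trace of the linear map over the half period $2K$ has the square $\mathrm{tr}\,\mathrm M_A+2<4$. This map is therefore elliptic, and all solutions of (3) are bounded.

Suppose its rotation number is irrational. The first Birkhoff coefficient is a nonzero multiple of the average of $h_4$ over one period and over the phase of the linear solution. By equidistribution of the phase, this average is $-D/4$. It is nonzero by (12), and Moser's theorem applies.

Suppose the rotation number is rational. Some iterate, over a length $L$, then has the identity as its linear part, and $G=-LD/4$ up to terms of order six. By (12), $D$ is a definite quartic form in the coefficients of $\xi$. Simó's theorem gives stability. This argument includes the strong resonances.

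### 4.2 The points $\alpha=\alpha_n$

We choose the basis $\mathrm E_n,\mathrm F_n$, where $\mathrm F_n(z+4K)=\mathrm F_n(z)+\sigma\mathrm E_n(z)$. Treating $\delta=\alpha-\alpha_n$ as part of the perturbation, we obtain for the full period
$$G=\tfrac12\sigma\tilde r^2+K\,(2N\delta\,q^2-Dq^4)+\dots\tag{19}$$
The omitted terms have weight at least five, if $q$ has weight one and $\tilde r$ and $\delta$ have weight two. At any fixed point,
$$\mathrm{tr}\,\mathrm M-2=\frac{G_{q\tilde r}^2-G_{qq}G_{\tilde r\tilde r}}{1+G_{q\tilde r}} .$$
At the origin this equals $-4K\sigma N\delta+O(\delta^2)$. Comparison with (4) gives
$$K\sigma N=(-1)^n\,\frac{2\pi}{2n+1}.$$
For $\delta=0$ and $n\ne1,2$, the function (19) therefore has a strict extremum exactly when $(-1)^nD<0$. By (12), A is stable for $n=0$ and for odd $n\ge3$, and unstable for even $n\ge4$.

For $\alpha=1$ and 3 there is a first integral $\ell$. It is the angular momentum in the first case, and the difference of the energies along the two diagonals in the second. Its linear part is proportional to $r$, and the curve $\ell=0$ consists of fixed points. With $\ell$ suitably normalized, the map reads $\tilde\ell=\ell$, $\tilde q=q+\ell\,(\sigma+o(1))$. Every point with small $\ell\neq0$ drifts away, so A is unstable. This proves (18).

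On the branch (14) we have $q^2=N\delta/D+O(\delta^2)$ and $\tilde r=O(q^3)$. Hence
$$\mathrm{tr}\,\mathrm M=2+(-1)^n\frac{16\pi}{2n+1}\,\delta+O(\delta^2),\tag{20}$$
in agreement with the general relation between the slopes at a pitchfork bifurcation [5, 6]. Since we know the sign of $\delta$, the new orbits are born elliptic for $n=0$ and all odd $n\ge3$, and hyperbolic for all even $n\ge4$.

## 5 The limit of large $\alpha$

### 5.1 The linear motion

The section $y=0$ corresponds to $z=\pm K$. On it we introduce the scaled coordinates
$$u=\sqrt{\tfrac2K}\,\frac{\Gamma(3/4)}{32^{1/8}}\,\alpha^{5/8}x,\qquad v=\sqrt{\tfrac2K}\;32^{1/8}\,\Gamma(5/4)\,\alpha^{3/8}p,\qquad W=u+e^{-i\pi/4}v.\tag{21}$$
Let $\xi$ be the solution of (3) with data $W$ at $z=-K$. Put $\omega=\sqrt\alpha\,c$ and $\phi(z)=\int_{-K}^z\omega\,dz'$. We claim that, as $\alpha\to\infty$,
$$\omega^{1/2}\xi-i\omega^{-1/2}\xi'=\sqrt{\frac{2K}{\pi\alpha}}\,\Big[We^{i(\phi-\pi/8)}+o(|W|)\Big]\tag{22}$$
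uniformly on compact subsets of $(-K,K)$.

To see this, put $\theta=z+K$, so that $c=\theta/\sqrt2+O(\theta^5)$. On $\theta\le R\alpha^{-1/4}$ with $R$ fixed, equation (3) converges after rescaling to $\xi''+\frac12\alpha\theta^2\xi=0$. With $b=\sqrt{\alpha/8}$, the solution of this equation with data $(x,p)$ is
$$x\,\Gamma(\tfrac34)(b/2)^{1/4}\sqrt\theta\,J_{-1/4}(b\theta^2)+p\,\Gamma(\tfrac54)(b/2)^{-1/4}\sqrt\theta\,J_{1/4}(b\theta^2).$$
The large-argument form of the Bessel functions gives the right-hand side of (22). Beyond $\theta=R\alpha^{-1/4}$, the relative error of the Liouville-Green approximation is controlled by [12]
$$\int\omega^{-1/2}\,|(\omega^{-1/2})''|\,dz=O(R^{-2})+O(\alpha^{-1/2}).$$
Letting first $\alpha$ and then $R$ tend to infinity proves (22).

We also need a bound valid up to the end points. The function $\xi'^2+\alpha c^2\xi^2$ has the derivative $-2\alpha cs\,\xi^2$, so on $[-K,K]$ it is largest at $z=0$. By (22),
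$$\xi'^2+\alpha c^2\xi^2=O(\alpha^{-1/2}|W|^2),\qquad \xi=O(\alpha^{-1/4}|W|)\qquad(|z|\le K),\tag{23}$$
where the second bound follows by integrating $\xi'$.

### 5.2 The uniform semiclassical amplitude

We renormalize $\xi=\mathrm E_n$ so that (22) reads $\xi=c^{-1/2}\cos(\phi+\text{const})+o(1)$. By (23), $c^2\xi^2$ is then uniformly bounded. We use the integrals
$$\int_{-K}^Kc\,dz=\frac{\pi}{\sqrt2},\qquad \int_{-K}^Kc^2dz=\frac\pi K,\qquad \int_{-K}^Kc^6dz=\frac{3\pi}{5K}.$$
Dominated convergence and averaging over the fast phase give
$$N\to\frac{\pi}{4\sqrt2K},\qquad I_4\to\frac{3\pi}{16K^2},\qquad \frac{I_8}{I_4}\to\frac35 .$$
Dividing (11) by $\alpha^2$ shows that $9I_0/\alpha=160I_8-96I_4+o(1)\to0$. Then (10) gives $D/\alpha^2\to\pi/(4K^2)$, and (15) gives
$$\boxed{\ \lim_{n\to\infty}\alpha_n^2\,\tau_4(n)=-\frac{3\pi}{32}=-0.2945\ldots\ }\tag{24}$$
For comparison, the value tabulated in [3] for $n=15$ corresponds to $-0.2960$.

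In the uniform approximation of [13], as adapted in [3], the bifurcating primitive orbits enter the density of states with the amplitude
$$\mathcal A_n=\frac{T_A\,\Gamma(1/4)}{\pi\sqrt{2\pi}\,\hbar^{5/4}|a_n|^{1/4}},\qquad a_n=\frac{4\pi^2}{S_A(2n+1)^2\,\tau_4(n)} .$$
This is now known explicitly for every $n\ge3$. Since $(2n+1)^2=8\alpha_n+1$, equation (24) yields
$$\mathcal A_n\sim\frac{T_A\,\Gamma(1/4)}{\pi\sqrt{2\pi}\,\hbar^{5/4}}\left(\frac{3S_A}{16\pi\,\alpha_n}\right)^{1/4}.\tag{25}$$
This proves the fitted exponent of [3] and supplies the constant.

### 5.3 The limiting Poincaré map

Consider the exact nonlinear map from $z=-K$ to $z=K$. Its square is the full Poincaré map. We shall prove that, *in the coordinates (21), it differs by $o(1)$ as $\alpha\to\infty$ from the map $(u,v)\mapsto(\tilde u,\tilde v)$ defined by*
$$\boxed{\ \tilde u-e^{i\pi/4}\tilde v=W\exp\Big[i\Big(\frac{\pi\nu}{2}-|W|^2\Big)\Big],\qquad W=u+e^{-i\pi/4}v\ }\tag{26}$$
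*The convergence is uniform on bounded sets, together with all derivatives in $u$ and $v$.*

We begin with the linear map. Apply (22) to the reflected solution $\xi(-z)$, whose data are $(\tilde u,-\tilde v)$, and compare the complex conjugate of the result with (22) itself. This gives
$$\tilde u-e^{i\pi/4}\tilde v=We^{i(\phi(K)-\pi/4)}+o(|W|).$$
Since $\phi(K)=\pi\sqrt{\alpha/2}=\pi\nu/2+\pi/4+o(1)$, this is the linear part of (26).

For the nonlinear motion we write $(x,p)=(\xi,\xi')$ and let the constant $W$ depend on $z$. From (21) and $\Gamma(\frac34)\Gamma(\frac54)=\pi\sqrt2/4$ we have
$$dx\wedge dp=\frac{K}{\pi\alpha}\,d(\arg W)\wedge d|W|^2 .$$
The pair $(\arg W,|W|^2)$ therefore moves under the Hamiltonian $\mathcal H=(\pi\alpha/K)(h-h_2)$.

For bounded $W$, (23) gives $U,p^2=O(\alpha^{-1/2})$ and $x^4=O(\alpha^{-1})$. By (6), $\mathcal H=(\pi\alpha/K)h_4+O(\alpha^{-1/2})$. The first term is a quartic polynomial in $(u,v)$ with uniformly bounded coefficients. These estimates also hold for bounded complex $u$ and $v$, and hence for the derivatives.

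Inside $(-K,K)$, equation (22) gives $\alpha x^4\to0$ and
$$\sqrt\alpha\,(U,\,p^2)=\frac{2K}{\pi}\,c\,|W|^2(\cos^2\psi,\ \sin^2\psi)+o(1),\qquad \psi=\phi-\frac\pi8+\arg W .$$
The average of $3\cos^4\psi+2\cos^2\psi\sin^2\psi-\sin^4\psi$ is 1. By the Riemann-Lebesgue lemma, the coefficients of the quartic polynomial converge weakly in $z$ to those of
$$\bar{\mathcal H}=-\frac{K}{2\pi}\,c^2\,|W|^4 .$$

The two vector fields are uniformly Lipschitz on bounded sets. The integral of their difference along any solution of $\bar{\mathcal H}$ tends to zero, uniformly for bounded initial data. Gronwall's inequality then shows that the flow of $\mathcal H$ converges to that of $\bar{\mathcal H}$. The same holds for complex initial data, so the derivatives converge by Cauchy's estimates.

The flow of $\bar{\mathcal H}$ conserves $|W|$ and changes $\arg W$ by $-(K/\pi)|W|^2\int_{-K}^Kc^2dz=-|W|^2$. Composing it with the linear map proves (26).

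The square of (26) depends on $\alpha$ only through $\nu$ modulo 2. The scaling observed in [4] is thus asymptotically exact for the potential (1), at stable and unstable couplings alike.

The map (26) also follows the bifurcated orbits beyond the perturbative range. Put $\nu=n+2\mu/\pi$, with $\mu\ge0$ bounded. For odd $n$, an orbit with $u=\tilde u=0$ is periodic by reflection, and (26) gives $\tilde u/v=\pm\sqrt2\sin(\mu-v^2)$. For even $n$, the condition is $v=\tilde v=0$, and $\tilde v/u=\pm\sqrt2\sin(\mu-u^2)$.

The root $|W|^2=\mu$ is simple. For large $n$ the exact equation therefore has a unique root nearby, which is continuous in $\mu$ and vanishes at $\mu=0$. This is the branch (14). Differentiating (26) at the root gives the half-period trace $\pm[2+4(-1)^n\mu]$, so that
$$\mathrm{tr}\,\mathrm M=\big[2+4(-1)^n\mu\big]^2-2+o(1).\tag{27}$$
The slope at $\mu=0$ agrees with (20). For large odd $n$, the stable orbits become hyperbolic at $\mu=1+o(1)$, that is, at $\alpha-\alpha_n\sim(2n+1)/\pi$.

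## 6 Continuation away from the bifurcation points

We now fix $n\ge3$ and return to the physical time, with primes denoting time derivatives. We scale the orbits to the period $4K$ and leave the energy free:
$$x''+(x^2+\alpha y^2)x=0,\qquad y''+(y^2+\alpha x^2)y=0.\tag{28}$$
We say that a solution is *of type $n$* if:

* $y'(0)=y(K)=0$, and $y>0$ on $[0,K)$;
* $x\not\equiv0$ obeys the same Dirichlet or Neumann conditions at $0$ and $K$ as $\mathrm E_n$, and has the same number of zeros.

Reflection extends such a solution to a periodic orbit. We shall prove that *the branch born at $\alpha_n$ belongs to a connected set of orbits of type $n$ which covers every $\alpha>\alpha_n$. Along any sequence in this set with $\alpha\to\infty$, a subsequence of $\sqrt\alpha\,(x,y)$ converges to a periodic orbit of type $n$ in the potential $\frac12X^2Y^2$.*

The method is Rabinowitz's combination of degree theory and node counting [14], which has been applied to coupled Schrödinger equations in [15, 16]. Here we need a bound that is uniform in $\alpha$. Orbits of potentials close to $\frac12X^2Y^2$ have been followed numerically in [17].

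**The uniform bound.** Let $\alpha\ge1$ and $\beta=1/\alpha$. The functions $(X,Y)=\sqrt\alpha\,(x,y)$ obey
$$X''+(Y^2+\beta X^2)X=0,\qquad Y''+(X^2+\beta Y^2)Y=0.\tag{29}$$
In the following, $C$ denotes constants depending only on $n$, and $\Delta=[-K/2,K/2]$.

The function $Y$ is even and concave on $[-K,K]$, so $Y\ge Y(0)/2$ on $\Delta$. Since the number of zeros of $X$ is fixed, Sturm's theorem gives $Y(0)\le C$. Concavity then gives $|Y'|\le C$ on $\Delta$. Multiply the second equation by $\chi^2/Y$, where $\chi$ is a cut-off function supported in $(-K,K)$ and equal to 1 on $\Delta$. Integration by parts gives
$$\int_\Delta X^2\,dt\le\int\chi'^2\,dt\le C.\tag{30}$$

Suppose that the energy $\mathcal E=\frac12(X'^2+Y'^2+X^2Y^2)+\frac\beta4(X^4+Y^4)$ is large. At all points of $\Delta$ with $|X|\le\mathcal E^{1/4}$ we then have $X'^2\ge\mathcal E$. Each component of this set has length at most $2\mathcal E^{-1/4}$, and contains a zero of $X$ or an end point of $\Delta$. Hence $\int_\Delta X^2dt\ge K\mathcal E^{1/2}/2$, contradicting (30).

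Thus $\mathcal E\le C$. Since $X$ and $Y$ both have zeros, they are bounded, and by (29) they are bounded in $C^3$.

**The global branch.** Write $y=c+\eta$. The operator $d^2/dt^2+3c^2$ is invertible under the boundary conditions for $y$, because its even null solution $c-ts$ does not vanish at $K$. We invert this operator in the equation for $\eta$, and $-d^2/dt^2+c^2$ in the equation for $x$. The problem takes the form
$$(x,\eta)=(\alpha+1)\,\mathcal L(x,\eta)+\text{higher-order terms}$$
in $C^1[0,K]^2$, where all operators are compact. The characteristic values of $\mathcal L$ come from the Sturm-Liouville problem (3) and are simple.

Consider the closure of the set of solutions with $(x,\eta)\neq0$, and let $\mathcal C$ be its component through $(\alpha_n,0,0)$. Rabinowitz's theorem [14] states that $\mathcal C$ is unbounded or contains a second point with $(x,\eta)=0$.

The solutions of type $n$ with $\alpha>1$, together with the bifurcation point, form a relatively open subset of $\mathcal C$. This follows from the simplicity of all zeros and from the local uniqueness of the bifurcating branch [9]. To see that the subset is also closed, consider a limit point.

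1. If $x\not\equiv0$, then $x$ keeps its zeros, at least two of which lie in $[-K,K)$. By Sturm's theorem, no equation $\eta''+\tilde V\eta=0$ with $\tilde V\ge x^2+\alpha y^2$ has a solution that is positive on $(-K,K)$. This excludes $\alpha=1$, where $y$ would be such a solution. It also excludes $y\equiv0$, where the limit of $y/\|y\|$ would be one, with $\tilde V=\alpha x^2$.
2. The case $x\equiv y\equiv0$ is impossible, since the limit of $y/\|y\|$ would be a nonzero linear function satisfying the boundary conditions for $y$.
3. If $x\equiv0$ and $y\not\equiv0$, then $y=c$. The limit of $x/\|x\|$ is an eigenfunction of (3) with as many zeros as $\mathrm E_n$, so $\alpha=\alpha_n$.

The subset is therefore all of $\mathcal C$, and the second alternative of the theorem is excluded. Since $(x,y)$ is bounded on $\mathcal C$, the coupling $\alpha$ must be unbounded. By connectedness it takes every value above $\alpha_n$.

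**The limit $\alpha\to\infty$.** The uniform bound gives a subsequence of $(X,Y)$ that converges in $C^2$ to a solution of (29) with $\beta=0$. Each of $X$ and $Y$ has two zeros in $[-K,K]$. By Sturm's theorem, the maxima of $Y^2+\beta X^2$ and of $X^2+\beta Y^2$ are both at least $(\pi/2K)^2$. Neither limit function vanishes identically, so their zeros are simple and the type is preserved. This completes the proof.

## 7 Summary

We have reduced the leading nonlinearity around the straight-line orbit of the quartic oscillator to the expression (10), and proved its sign. The bifurcated orbits have convergent expansions in $|\alpha-\alpha_n|^{1/2}$ at every non-integrable bifurcation point. Their period coefficients, previously known in eight cases, are given for all pitchfork bifurcations by (15) and (17). The same sign result fixes the direction of all period-multiplying bifurcations and yields the exact stability set (18), including resonances and end points.

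For large coupling we have derived the constant $-3\pi/32$ in the period coefficients, the amplitude law (25) and the limiting Poincaré map (26). These prove the two scaling laws that had been found numerically. Our statements concern the classical quantities entering the trace formula, and we have not estimated the error of the uniform approximation itself.

Each branch with $n\ge3$ continues to all larger couplings and accumulates on periodic orbits of the $x^2y^2$ potential. Whether these branches are free of folds, and whether the limiting orbit of each type is unique, remains open.
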